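# On the canonical transformations realized in Geometric Optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The passage of light through a medium is a change of Darboux coordinates in the space of rays. We prove a converse. In $\mathbb R^d$, every canonical transformation of a compact beam of forward rays is realized by a smooth isotropic medium with index arbitrarily close to one. The realization is exact on any prescribed $d$-parameter family of rays, and has arbitrarily small error on the rest. In the plane it is therefore exact on the whole beam. In space, a smooth convex beam can be sent exactly onto another beam if and only if the two are symplectomorphic.

## 1. Introduction

Fermat's principle makes the set of light rays a symplectic manifold. Cariñena and Nasarre [1] obtained this structure by presymplectic reduction, and computed Darboux coordinates for stratified and axially symmetric media. They concluded that flat screens on the two sides of an optical system provide two Darboux charts, and that the canonical transformation of the system is the change from one chart to the other.

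This does not say which changes of chart occur. A canonical transformation in space depends on a function of four variables, while a refractive index depends on three, so further restrictions might be expected. For mirrors the corresponding question was raised in [2] and appears in the recent list [3].

Several partial converses are known. Glutsyuk [4] proved a density theorem for compositions of reflections and their inverses. Density of compositions of shears, and related control results for mechanical systems, are found in [5–7]. Burago and Ivanov [8] realized small symplectic perturbations of a lens map exactly, using Finsler metrics, which have as many variables as phase space. For Riemannian metrics, Clarke [9] recently realized every near-identity symplectic embedding of a disc as a return map on a nearly round two-sphere. Related results on spheres are due to Chen and Yang [10] and to Liu, Liu, Ures and Zhang (see the account in [10]). These exact realizations by Riemannian metrics are two-dimensional and perturbative. In nonimaging optics, Miñano [11] designed ideal three-dimensional concentrators with graded index for particular beams.

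We will show that isotropic media realize an arbitrary canonical transformation, in any dimension $d$, exactly along any compact $d$-parameter family of rays and approximately elsewhere. The transformation need not be close to the identity, and no genericity is required of the family. For $d=3$ the family may be the whole boundary of a beam.

The proof combines a Nash–Moser iteration with the inversion of a ray transform, a strategy that goes back to Guillemin [12] and is used in [9, 10]. When $d\ge3$ there is an additional difficulty: an oscillation of the index, designed to act on one ray of the family, also acts on distant ones (compare [13]). We first reshape the beam so that these unwanted effects occur at a much lower frequency, where they can be removed by iteration.

The paper is organized as follows. Section 2 collects notation and standard facts, and Section 3 states the theorem. Section 4 proves its approximate version. Section 5 solves the linearized problem, and Section 6 completes the proof. Section 7 gives some physical applications.

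## 2. Notation and basic definitions

Points of $\mathbb R^d$, $d=m+1\ge2$, are written $(x,z)$ with $x\in\mathbb R^m$. The hyperplanes $z=\text{const}$ are the *screens*. A *medium* of length $L$ is a smooth positive function $n$ such that $n-1$ has compact support in $0<z<L$. Its *contrast* is $\sup|n-1|$.

On $\mathbb R^{2m}$ we use $\omega=dx\wedge dp$ and write Hamiltonian vector fields as $J\nabla H$. We put
$$\mathcal L=\{(x,p):|p|<1\},\qquad \iota(x,p)=(x,-p),\qquad Z_R(x,p)=(x/R,Rp).$$
The $C^t$ norm is $|\cdot|_t$ and the Sobolev norm is $\|\cdot\|_t$. Constants $C_t$ may depend on $t$, while constants $C$ do not. Three standard facts will be used.

**(F1)** A symplectic embedding into $\mathbb R^{2m}$ of a neighbourhood of a compact convex set agrees, near that set, with a compactly supported Hamiltonian diffeomorphism [14].

**(F2)** Both scales of norms satisfy the interpolation inequalities. In particular,
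$$|u|_{a+i}\|v\|_{t-i}\le C_{a,t}\big(|u|_a\|v\|_t+|u|_{a+t}\|v\|_0\big),\qquad 0\le i\le t.$$
Products, compositions, local inverses and flows are smooth tame maps [15]. Thus, for data in a small $C^c$ neighbourhood of fixed smooth data, the result has $C^t$ norm at most $C_t(1+|\text{data}|_{t+c})$, with $c$ independent of $t$. Its first two derivatives with respect to the data lose a fixed number of derivatives.

**(F3)** Let $a(s,s',\eta)$ be a symbol of order zero, compactly supported in $(s,s')$. The operator with kernel $(2\pi)^{-d}\int e^{i(s-s')\cdot\eta}a\,d\eta$ is bounded on $L^2$. It differs from $\operatorname{Op}(a(s,s,\eta))$ by an operator bounded from $H^{-1}$ to $L^2$. Both norms are bounded by finitely many seminorms of $a$ [16].

## 3. From Fermat's principle to the realization problem

Consider the optical Lagrangian $n|v|$ in the region $v_z>0$, and put $p=nv_x/|v|$. Its Cartan form is
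$$p\cdot dx-H\,dz,\qquad H=-\sqrt{n^2-|p|^2}.\tag{3.1}$$
The kernel of the differential of this form is spanned by the dilation of velocities and by Hamilton's vector field with $z$ as time. Hence the values of $(x,p)$ on any screen are Darboux coordinates for the rays that cross the medium with $v_z>0$.

The *transfer map* $T_n$ sends the coordinates on $z=0$ to those on $z=L$. It is a symplectic embedding of an open subset of $\mathcal L$ into $\mathcal L$. Placing media one after another composes their transfer maps. The mirror image $n(x,L-z)$ has transfer map $\iota T_n^{-1}\iota$. The stratified media studied in [1] give the commuting maps
$$(x,p)\mapsto\Big(x+\int_0^L\frac{p\,dz}{\sqrt{n(z)^2-|p|^2}},\ p\Big).$$
For general media we have the following result.

**Theorem.** *Let $K\subset\mathbb R^{2m}$ be compact and convex, and let $G,G'$ be symplectic embeddings of a neighbourhood of $K$ into $\mathcal L$. Let $\Sigma\subset K$ be a compact subset of a $d$-dimensional submanifold of $\mathbb R^{2m}$. Let $q\ge1$ be an integer and let $\varepsilon>0$. There are media $n_\nu$ of contrast less than $\varepsilon$, with $T_{n_\nu}$ defined near $G(K)$, such that:*

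1. *$T_{n_\nu}\circ G=G'$ on $\Sigma$, together with all derivatives of order less than $q$;*
2. *$T_{n_\nu}\circ G\to G'$ uniformly on $K$ with all derivatives.*

Here $G$ parametrizes the incoming beam and $G'$ the desired outgoing one. Since $\mathcal L$ is convex, taking $G=\mathrm{id}$ covers every canonical transformation of $\mathcal L$ on every compact set. The lengths of the media are not prescribed.

## 4. The approximate realization

**Proposition 1.** *There are media of contrast less than $\varepsilon$ satisfying assertion 2 of the Theorem.*

*Proof.* We treat paraxial beams first, and then reduce wide beams to paraxial ones.

**Paraxial systems.** Consider the time-$\tau$ maps of the Hamiltonians $|p|^2/2+V(x,t)$, with $\tau>0$ and $V\in C_c^\infty(\mathbb R^m\times(0,\tau))$. Let $\mathcal P$ be their closure in $C^\infty_{\rm loc}$. It is closed under composition. It contains the drift $(x+p,p)$ and, by taking short pulses, every kick $(x,p-\nabla g(x))$.

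The kick $(x,p-x)$, followed by the drift and by the same kick, is the map $(p,-x)$, which has order four. This map and the linear kicks generate $Sp(2m,\mathbb R)$, so this group lies in $\mathcal P$. Conjugating kicks by it, we obtain the flow of every Hamiltonian $g\circ\ell$ with $\ell$ a linear function.

By the Lie–Trotter formula, $\mathcal P$ contains the flows of real trigonometric polynomials, and these polynomials are dense in $C^\infty_{\rm loc}$. Subdividing time, we see that $\mathcal P$ contains every compactly supported Hamiltonian diffeomorphism. This argument is a version of the approximation by shears in [5, 6].

Given $V$, take the medium of length $R^2\tau$ defined by
$$n^2=1-2R^{-2}V(x/R,z/R^2).$$
Its contrast tends to zero as $R\to\infty$. In the coordinates $Z_R(x,p)$, with time $t=z/R^2$, its Hamiltonian is, up to a constant,
$$R^2\Big(1-\sqrt{1-R^{-2}(|p|^2+2V)}\Big)\longrightarrow |p|^2/2+V.$$
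Thus $Z_RT_nZ_R^{-1}$ tends to the time-$\tau$ map of this last Hamiltonian.

**A weak collimator.** Choose $a<1$ such that $|p|<a$ on $G(K)\cup G'(K)$. Let $\phi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define $\beta(t)$ for $t>0$ by $\beta(0)=0$ and $\beta'(t)=\phi(\delta\log t)$. Then $0<\beta\le t$ and $0\le-\beta\beta''\le\delta\sup|\phi'|$.

For $\xi\in\mathbb R^m$ with $|\xi|<1$, put $c=1+\beta'^2|\xi|^2$ and
$$\gamma(\xi,t)=\Big(\frac{2\beta\xi}{c},\ t-\frac{2\beta\beta'|\xi|^2}{c}\Big).$$
Differentiation gives
$$\partial_t\gamma=\mu\,\mathbf u,\qquad \mathbf u=\frac{(2\beta'\xi,\ 1-\beta'^2|\xi|^2)}{c},\qquad \mu=1-\frac{2\beta\beta''|\xi|^2}{c}.\tag{4.1}$$
For fixed $t$, the map $\gamma$ embeds the ball in the sphere or plane
$$\frac{\beta'}{\beta}\big(|x|^2+(z-t)^2\big)+2(z-t)=0,\tag{4.2}$$
whose unit normal is $\mathbf u$. At a zero of the left side of (4.2), its $t$-derivative equals $(\beta''/\beta)(|x|^2+(z-t)^2)-2<0$. These surfaces are therefore disjoint, and $\gamma$ is a diffeomorphism onto an open set.

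By (4.1), $|\nabla t|=1/\mu$. So $t$ solves the eikonal equation for the index $n_c=1/\mu$, and the curves $\xi=\text{const}$ are rays. They leave the origin with $p=2\xi/(1+|\xi|^2)$, always advance in $z$, and end parallel to the axis. Moreover, $n_c=1$ unless $1\le t\le e^{1/\delta}$. Cut off $n_c-1$ in $\xi$, outside the rays with $|p|\le a$. For small $\delta$ we obtain a medium of contrast less than $\varepsilon$.

Its transfer map $(X,P)$ has $P(0,p)=0$ and $X(0,\cdot)$ injective. The transfer map $T_R$ of the enlarged medium $n_c(x/R,z/R)$ satisfies
$$Z_RT_R(x,p)=\big(X(x/R,p),\,RP(x/R,p)\big)\longrightarrow F(x,p)=\big(X(0,p),\,\partial_xP(0,p)\,x\big)$$
in $C^\infty_{\rm loc}$ on $|p|<a$. The limit $F$ is symplectic, so $\partial_xP(0,p)$ is invertible and $F$ is an embedding.

**Composition.** Place in succession the enlarged collimator, a paraxial medium, and the mirror image of the enlarged collimator. Letting $R\to\infty$, we can approximate $\iota F^{-1}\iota\,M\,F$ for any $M\in\mathcal P$, on compact sets where this map is defined. Apply (F1) to $FG$ and to $\iota F\iota G'$. This gives a compactly supported Hamiltonian diffeomorphism $M$ with $MFG=\iota F\iota G'$ near $K$, and the proposition follows. ∎

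## 5. The linearized problem

Enlarging $K$ and $\Sigma$ slightly, we assume that $\Sigma$ is a compact $d$-manifold, possibly with boundary. We also assume that it lies in a $d$-dimensional submanifold $\Sigma'$ without boundary, contained in the interior of $K$. Fix a cutoff $\chi$ on $\mathbb R^{2m}$, supported in the interior of $K$ and equal to $1$ near $\Sigma$, such that $\Sigma_1=\Sigma'\cap\operatorname{supp}\chi$ is compact. For a function $W$, write $\operatorname{jet}W=(W,\nabla W,\dots,\nabla^qW)$ along $\Sigma'$.

We will insert finitely many correcting layers, each described by $-1\le z\le1$. In layer $j$ the beam is parametrized at $z=0$ by a symplectic embedding $G_j$. In vacuum the ray with label $y\in K$ has position and weight
$$X_j^0(y,z)=x+\frac{zp}{\sqrt{1-|p|^2}},\qquad \rho_j^0=\frac1{\sqrt{1-|p|^2}},\qquad (x,p)=G_j(y).$$
A *background* is any collection $\mathsf X=(X_j,\rho_j)$ of real smooth functions close to this reference collection $\mathsf X^0$. It defines the ray transform
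$$Af(y)=\sum_j\int_{-1}^1\rho_j(y,z)\,f_j(X_j(y,z),z)\,dz.\tag{5.1}$$

**Proposition 2.** *There are embeddings $G_1,\dots,G_N$ into $\mathcal L$, a compact set $Q\subset\mathbb R^m\times(-1,1)$, and numbers $r,\delta>0$ with the following property. If $|\mathsf X-\mathsf X^0|_r\le\delta$ and $W$ is real and smooth, there are real smooth $f_j$ supported in $Q$ such that $\operatorname{jet}Af=\operatorname{jet}W$ on $\Sigma$ and*
$$|f|_t\le C_t\big(|\operatorname{jet}W|_{t+r}+|\mathsf X|_{t+r}\,|\operatorname{jet}W|_r\big)\qquad(t\ge0).\tag{5.2}$$
*The norms of the jet are taken on $\Sigma$ only.*

The proof occupies the rest of this section. We will increase $r$ and decrease $\delta$ finitely many times. Complex functions are allowed, since we can take real parts at the end.

**The choice of a layer.** Let $D$ denote differentiation along $\Sigma'$, and let $(\cdot)^+$ denote the right inverse of least norm.

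**Lemma 1.** *Let $s_0\in\Sigma_1$, and let $\zeta$ be a covector of $\mathbb R^{2m}$ with nonzero restriction to $T_{s_0}\Sigma'$. There is a symplectic embedding $(x,p)$ of a neighbourhood of $K$ into $\mathcal L$ such that:*

* *(a) it sends $s_0$ to $0$, and $dx_1(s_0)$ is a positive multiple of $\zeta$;*
* *(b) the map $(x,p_1):\Sigma'\to\mathbb R^d$ is a local diffeomorphism at each of its zeros in $\Sigma_1$, which therefore form a finite set $s_0,\dots,s_l$;*
* *(c) $\|Dx(s_i)\|\,\|Dx(s_0)^+\|<1/(8m^2)$ for $i\ge1$.*

*Proof.* The annihilator $\mathcal N$ of $T_{s_0}\Sigma'$ has dimension $m-1$ and does not contain $\zeta$. In a symplectic vector space, any subspace of at most half the dimension meets some Lagrangian subspace trivially. Apply this to the image of $\mathcal N\cap\zeta^\omega$ in $\zeta^\omega/\mathbb R\zeta$. We obtain a Lagrangian space of covectors $\mathcal V\ni\zeta$ with $\mathcal V\cap\mathcal N=0$.

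Choose $\pi\notin\mathcal V+\mathcal N$ with $\{\zeta,\pi\}=1$. Take affine Darboux coordinates centred at $s_0$ with $dx_1=\zeta$, $dp_1=\pi$ and $dx_2,\dots,dx_m\in\mathcal V$. Then (a) holds, and (b) holds at $s_0$.

Take a small closed ball around $s_0$ containing no other zero on $\Sigma'$. Precompose the coordinates with the flow of a small linear Hamiltonian, cut off near $s_0$. We can arrange that this map is the identity near $s_0$ and a translation outside the ball. It creates no zero inside the ball. Outside, it adds an arbitrary small constant to $(x,p_1)$. Sard's theorem now gives (b).

For $i\ge1$ we have $p(s_i)\ne0$, by injectivity. Let $\kappa$ be a radial diffeomorphism of $\mathbb R^m$, equal to $\lambda p$ near $0$ and to the identity near all these $p(s_i)$. Compose with
$$(x,p)\mapsto\big((d\kappa_p)^{-T}x,\ \kappa(p)\big).$$
This symplectic map preserves the subspace $x=0$, $p_1=0$, so (a) and (b) persist. It multiplies $Dx(s_0)^+$ by $\lambda$ and leaves the other $Dx(s_i)$ unchanged. Small $\lambda$ gives (c). Finally, $Z_{1/R}$ with large $R$ brings the image into $\mathcal L$ and preserves all three properties. ∎

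**The operators of one layer.** Fix such a layer and omit its index. Choose small disjoint coordinate balls $V_i\ni s_i$ in $\Sigma'$, and cutoffs $\psi_i\in C_c^\infty(V_i)$ equal to $1$ near $s_i$. Then choose a smaller neighbourhood $U$ of $s_0$, on which $\psi_0=1$, and a small $\tau>0$.

Let $a(s,s',z,k)$ be a symbol of order one in $k\in\mathbb R^m$, supported in
$$s\in\Sigma_1,\quad s'\in U,\quad |z|\le\tau,\quad |k|\ge1,\quad \big|k/|k|-e_1\big|\le\tau.\tag{5.3}$$
Write $\langle a\rangle_r$ for the sum of its symbol seminorms with at most $r$ derivatives. Define
$$P_au(s)=(2\pi)^{-d}\int e^{ik\cdot(X(s,z)-X(s',z))}a\,u(s')\,ds'\,dz\,dk.$$

**Lemma 2.** *For suitable choices above, there is $r_0$ such that the following estimates hold uniformly for $\mathsf X$ near $\mathsf X^0$ in $C^{r_0}$:*
$$\begin{aligned}
\|P_{\psi_0a}u-\operatorname{Op}(\sigma_a)u\|_0&\le C\langle a\rangle_{r_0}\|u\|_{-1},\\
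\|P_{\psi_ia}u\|_0&\le C\langle a\rangle_{r_0}\|u\|_0,\\
\|P_{(1-\sum\psi_i)a}u\|_0&\le C\langle a\rangle_{r_0}\|u\|_{-1}.
\end{aligned}$$
*Here the cutoffs are functions of $s$, and*
$$\sigma_a(s,\eta)=\frac{a(s,s,z,k)}{|\det\partial\eta/\partial(z,k)|},\qquad \eta=DX(s,z)^Tk.\tag{5.4}$$

*Proof.* For $s,s'\in V_i$, write the phase as $(s-s')\cdot\eta$, with
$$\eta=\int_0^1DX\big(s'+\vartheta(s-s'),z\big)^Tk\,d\vartheta.$$
Take the reference background, $s=s'=s_i$ and $(z,k)=(0,e_1)$. The derivatives of $\eta$ with respect to $(k,z)$ are then $Dx_1,\dots,Dx_m$ and a positive multiple of $Dp_1$. They form a basis by Lemma 1(b).

Hence $(z,k)\mapsto\eta$ is a homogeneous change of variables on a small conic neighbourhood, uniformly for nearby $s,s'$ and $\mathsf X$. Its Jacobian has degree one in $k$. After this change, (F3) gives the first estimate. It also shows that an operator of the same form, with both $s$ and $s'$ in $V_i$, is bounded on $L^2$.

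For the second estimate, expand $\psi_ia$ in a Fourier series in $s$ on $V_i$. At the cost of $d+1$ derivatives, this reduces the problem to amplitudes $\psi(s)a'(s',z,k)$. Such an operator factors as $F_iF_0^*$, where
$$F_ig(s)=\int e^{ik\cdot X(s,z)}c_i(s,z,k)\,g(z,k)\,dz\,dk,$$
and $c_i$ has order $1/2$ and is supported in $s\in V_i$; the operator $F_0$ has the same form on $V_0$. Both $F_iF_i^*$ and $F_0F_0^*$ are of the type just shown to be bounded.

For the third estimate, let $\varphi$ be the phase. At $s'=s_0$, $(z,k)=(0,e_1)$ and $\mathsf X=\mathsf X^0$, we have
$$\nabla_k\varphi=x(s),\qquad \partial_z\varphi=\frac{p_1(s)}{\sqrt{1-|p(s)|^2}}.$$
In $\Sigma_1$ these vanish together only at the $s_i$. For small $U$, $\tau$ and $\delta$, the quantity $|\nabla_k\varphi|+|\partial_z\varphi|/|k|$ is therefore bounded below on the support. Integration by parts in $(z,k)$ bounds the kernel in $C^1$. ∎

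The terms with $i\ge1$ are the effects on distant rays. They are not smoothing, but Lemma 1(c) makes them small in high Sobolev norms, as we now show.

Let $D_1,\dots,D_{2m}$ be the orthogonal projections onto $T\Sigma'$ of the coordinate vector fields of $\mathbb R^{2m}$. For a word $I=(i_1,\dots,i_t)$, put $D^I=D_{i_1}\cdots D_{i_t}$. We use the norm $\|u\|_t^2=\sum_{|I|\le t}\|D^Iu\|_0^2$.

**Lemma 3.** *Suppose that $\langle a\rangle_t\le C_t|\mathsf X|_{t+q}$ for all $t$. Then, for $t\ge1$,*
$$\Big(\sum_{|I|=t}\|D^IP_au-\operatorname{Op}(\sigma_a)D^Iu\|_0^2\Big)^{1/2}\le Ct^{r_0}2^{-t}\|u\|_t+C_t\big(\|u\|_{t-1}+|\mathsf X|_{t+r}\|u\|_0\big).$$

*Proof.* Split $a$ as in Lemma 2. For the part $\psi_0a$, define vector fields in $s'$ by
$$Y_i=D_i'+DX(s',z)^+\big(D_iX(s,z)-D_iX(s',z)\big),$$
where $D_i'$ is $D_i$ acting on $s'$. For the other parts, define
$$Y_i=DX(s',z)^+D_iX(s,z).$$
In both cases $D_i+Y_i$ annihilates the phase.

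Write $Y_i=\sum_{i'}E_{ii'}D'_{i'}$. In the first case we can take $E_{ii'}=\delta_{ii'}$ on $s=s'$. In the second we take the Euclidean components of $Y_i$. By Lemma 1(c), with the neighbourhoods small enough, we then have $|E_{ii'}|\le1/(8m^2)$ for $s\in V_1\cup\dots\cup V_l$.

Integration by parts in $s'$ gives, for each part of $a$,
$$D_iP_au=\sum_{i'}P_{E_{ii'}a}D_{i'}u+P_{(D_i+Y_i+\operatorname{div}Y_i)a}\,u.$$
Iterating,
$$D^IP_au=\sum_{|I'|=t}P_{E_{II'}a}D^{I'}u+\sum_{|I'|<t}P_{a_{II'}}D^{I'}u,\tag{5.5}$$
where $E_{II'}=\prod_\nu E_{i_\nu i'_\nu}$. By (F2), $\langle a_{II'}\rangle_{r_0}\le C_t|\mathsf X|_{t-|I'|+r_1}$ for a fixed $r_1$. Lemma 2 and (F2) bound the second sum by $C_t(\|u\|_{t-1}+|\mathsf X|_{t+r}\|u\|_0)$.

Consider the first sum. The part $\psi_0a$ gives $\operatorname{Op}(\sigma_a)D^Iu$, with an error at most $C_t\|u\|_{t-1}$. The part $(1-\sum\psi_i)a$ gives only an error of that size. For each remaining part,
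$$\langle E_{II'}a\rangle_{r_0}\le Ct^{r_0}(8m^2)^{-t},$$
because at most $r_0$ of the $t$ factors are differentiated. There are $(4m^2)^t$ pairs $(I,I')$, so these parts contribute at most $Ct^{r_0}2^{-t}\|u\|_t$. ∎

**High frequencies.** For $0\ne\eta\in T_s^*\Sigma'$, let $\mathcal E_\eta$ be the space of covectors of $\mathbb R^{2m}$ whose restriction is a multiple of $\eta$. Let $\Pi(s,\eta)$ be the orthogonal projection onto it. Call $\zeta$ a *lift* of $\eta$ if its restriction equals $\eta$. The lifts form an affine hyperplane in $\mathcal E_\eta$, so their powers $\zeta^{\otimes q}$ span the symmetric power $S^q\mathcal E_\eta$.

For each $(s_0,\eta_0)$ with $s_0\in\Sigma_1$, choose lifts whose powers form a basis, and take a layer from Lemma 1 for each lift. Inverting the change of variables in (5.4) at the reference background, we obtain lifts
$$\zeta_j(s,\eta)=\nabla_y(k\cdot X_j^0)(s,z).$$
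At $(s_0,\eta_0)$ these are the chosen ones, so their powers remain a basis on a conic neighbourhood.

Finitely many such neighbourhoods cover the nonzero covectors over $\Sigma_1$. Dual bases and a partition of unity give linear functionals $\lambda_j(s,\eta)$ on symmetric $q$-tensors, homogeneous of degree $-q$, with
$$\sum_j\zeta_j^{\otimes q}\otimes\lambda_j=\Pi^{\otimes q}\quad\text{over }\Sigma_1.$$
Define
$$b_j(s,z,k)=i^{-q}\,(\rho_j^0)^{-1}\,\big|\det\partial\eta/\partial(z,k)\big|\;\lambda_j(s,\eta),$$
using the reference background, and cut it off for small $k$. It is a fixed symbol of order $1-q$, supported as in (5.3) with $s$ in place of $s'$.

Let $\mathcal J$ be the Fréchet space of jets along $\Sigma'$ of smooth functions, restricted to those jets that vanish outside $\Sigma_1$. For $e=\operatorname{jet}W\in\mathcal J$, put $u=\nabla^qW|_{\Sigma'}$ and
$$\|e\|_t^2=\|u\|_t^2+\sum_{i<q}\|\nabla^iW\|_{L^2(\Sigma')}^2.$$
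Tangential derivatives of $\nabla^iW$ are components of $\nabla^{i+1}W$. Hence
$$\|\nabla^iW\|_t\le C_t\|e\|_{t-1}\qquad(i<q,\ t\ge1).\tag{5.6}$$

For the actual background, define the filtered back-projection
$$(Be)_j(x,z)=\chi_0(x)\,(2\pi)^{-d}\int e^{ik\cdot(x-X_j(s',z))}b_j(s',z,k)\,u(s')\,ds'\,dk,$$
where the cutoff $\chi_0$ equals $1$ near all the ray positions. Since $X_j(\cdot,z)$ is a submersion on the support, each integration by parts in $s'$ gains a power of $|k|$. With (F2), this gives
$$|Be|_t\le C_t\big(\|e\|_{t+r}+|\mathsf X|_{t+r}\|e\|_0\big).\tag{5.7}$$

We next estimate the remainder $\mathcal Re=\operatorname{jet}\big(\chi(W-ABe)\big)\in\mathcal J$. Every component of $\operatorname{jet}(\chi ABe)$ is a sum of operators $P_au$ to which Lemma 3 applies.

For the component of order $q$, the amplitudes have leading terms
$$\chi\rho_j\,\big(i\nabla_y(k\cdot X_j)\big)^{\otimes q}\otimes b_j.$$
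At the reference background, their total symbol $\sigma$ is therefore $\chi\Pi^{\otimes q}$ modulo order $-1$. Each seminorm of $\sigma$ depends continuously on finitely many derivatives of $\mathsf X$. By (F3), for small $\delta$ the operator $\operatorname{Op}(\sigma)$ differs from its reference value by at most $1/4$ in $L^2$ operator norm.

Moreover, for $|I|=t$,
$$\|\operatorname{Op}(\chi(1-\Pi^{\otimes q}))D^Iu\|_0\le C_t\|e\|_{t-1}.\tag{5.8}$$
Indeed, $1-\Pi^{\otimes q}$ is a sum of terms having a factor $1-\Pi$ in one tensor slot. In that slot, $u$ is $D(\nabla^{q-1}W)$ plus a conormal part. The projection $1-\Pi$ kills conormal covectors, and it kills the symbol $i\eta$ of $D$. Both principal symbols thus vanish, and (5.6) gives (5.8).

Combining these estimates with Lemma 3, and using (5.5) for the derivatives of order below $t$, we get
$$\|\mathcal Re\|_t\le\big(\tfrac14+Ct^{r_0}2^{-t}\big)\|e\|_t+C_t\big(\|e\|_{t-1}+|\mathsf X|_{t+r}\|e\|_0\big).$$
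By interpolation there is $t_0\ge1$ such that
$$\|\mathcal Re\|_t\le\tfrac12\|e\|_t+C_t|\mathsf X|_{t+r}\|e\|_0\qquad(t\ge t_0).\tag{5.9}$$

**Low frequencies.** Increase $r$ so that the coefficient of $\|e\|_0$ in (5.9) is uniformly bounded for $t=t_0$. By Rellich's theorem there is a fixed finite-rank projection $\mathsf F$ of $\mathcal J$, orthogonal for $\|\cdot\|_{t_0}$, such that
$$\|\mathcal R(1-\mathsf F)e\|_{t_0}\le\tfrac34\|e\|_{t_0}.$$

We handle the range of $\mathsf F$ with additional layers. Given a linear function $\ell\ne0$, choose linear Darboux coordinates with first coordinate $\ell$, and compose them with $Z_{1/R}$. In the resulting layer take $f=e^{ix_1/R}\phi_0(z)$, with $\phi_0\in C_c^\infty(-1,1)$ of integral one, and cut it off away from the rays. As $R\to\infty$, its reference transform (5.1) tends to $e^{i\ell}$ in $C^\infty(K)$.

Such exponentials span a dense subspace. Hence finitely many additional layers provide a fixed linear map $B'$ on the range of $\mathsf F$ with
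$$\|\operatorname{jet}(\chi(W-AB'e))\|_{t_0}\le\tfrac18\|e\|_{t_0}.$$
We obtain this first with a strict inequality at the reference background. It persists nearby because the range has finite dimension. The new layers do not affect the preceding estimates.

Set $\widetilde B=B(1-\mathsf F)+B'\mathsf F$, and let $\widetilde{\mathcal R}$ be its remainder. Then
$$\|\widetilde{\mathcal R}e\|_{t_0}\le\tfrac78\|e\|_{t_0},\qquad \|\widetilde{\mathcal R}e\|_t\le\tfrac12\|e\|_t+C_t|\mathsf X|_{t+r}\|e\|_{t_0}\quad(t\ge t_0).$$
Consequently, for $e_*\in\mathcal J$, the series $e=\sum_{\nu\ge0}\widetilde{\mathcal R}^\nu e_*$ converges in every norm, and
$$\|e\|_t\le2\|e_*\|_t+C_t|\mathsf X|_{t+r}\|e_*\|_{t_0}.\tag{5.10}$$

Finally, extend the prescribed jet from $\Sigma$ to an element $e_*\in\mathcal J$. To do so, apply Seeley's extension [17] to its normal derivatives and multiply by $\chi$. This loses a fixed number of derivatives. Since $\chi=1$ near $\Sigma$, the equation $e-\widetilde{\mathcal R}e=e_*$ says that $\operatorname{jet}(A\widetilde Be)=e_*$ on $\Sigma$. Take $f=\operatorname{Re}\widetilde Be$. Estimates (5.7) and (5.10) give (5.2), and Proposition 2 is proved. ∎

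## 6. The exact realization

Fix the layers of Proposition 2, and let $\Lambda$ be propagation through a unit length of vacuum. Proposition 1, applied on a slightly larger convex set, gives connecting media whose transfer maps satisfy
$$M_0^\nu G\to\Lambda^{-1}G_1,\qquad M_j^\nu\Lambda G_j\to\Lambda^{-1}G_{j+1},\qquad M_N^\nu\Lambda G_N\to G'.$$
Between consecutive connecting media insert a layer of index $1+f_j$. The $f_j$ are supported in a fixed compact neighbourhood $Q_1\subset\mathbb R^m\times(-1,1)$ of $Q$. Call the total transfer map $T$, and put $\Psi_f=G'^{-1}TG$.

The connecting media enter only through the maps $M_j^\nu$, which converge with all derivatives. **All constants below are therefore independent of $\nu$**, however complicated those media become.

For large $\nu$ and small $f$, the map $\Psi_f$ is symplectic and close to the identity near $K$. It has a midpoint generating function $W_f$ on $K$:
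$$\Psi_f(w)-w=J\nabla W_f(y),\qquad y=\tfrac12\big(w+\Psi_f(w)\big).\tag{6.1}$$
Normalize it by $W_f(y_0)=0$ at a fixed $y_0\in\Sigma$. Assertion 1 of the Theorem follows if
$$\mathcal F(f):=\operatorname{jet}W_f|_\Sigma=0.$$

Let $f$ vary in the direction $g$, and write $S=d\Psi_f$. Variation of constants gives $\delta\Psi=SJ\nabla h$, where $h(w)$ is the integral of $\delta H$ along the ray. At fixed $y$, equation (6.1) yields
$$J\nabla\delta W=2(1+S)^{-1}SJ\nabla h=2J(1+S^T)^{-1}\nabla h=J\nabla_y\big(h(w(y))\big).$$
The second equality holds because $S$ is symplectic. By (3.1), $\delta H=-\rho g$ with $\rho=n/\sqrt{n^2-|p|^2}$. Hence
$$\delta W=-Ag+(Ag)(y_0),\tag{6.2}$$
where $A$ is (5.1) for the background of actual rays, labelled by $y$.

Choose $g$ by Proposition 2, with $\operatorname{jet}Ag=\mathcal F(f)$ on $\Sigma$. Then $(Ag)(y_0)=0$, so $\mathcal F'(f)g=-\mathcal F(f)$. By (5.2) and (F2), there are new numbers $r,\delta$ such that, for $|f|_{2r}\le\delta$ and large $\nu$,
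$$|g|_0\le C|\mathcal F(f)|_r,\qquad |g|_t\le C_t(1+|f|_{t+r}),\tag{6.3}$$
and, for any variation $v$,
$$|\mathcal F'(f)v|_r\le C|v|_{2r},\qquad |\mathcal F''(f)(v,v)|_r\le C|v|_{2r}^2.\tag{6.4}$$

We now run the Nash–Moser iteration, in a form close to [18]. Let $S_\theta$ be the usual smoothing operators followed by a cutoff that equals $1$ on $Q$ and is supported in $Q_1$. For $g$ supported in $Q$ and $a\le b$,
$$|S_\theta g|_b\le C_{a,b}\,\theta^{b-a}|g|_a,\qquad |g-S_\theta g|_a\le C_{a,b}\,\theta^{a-b}|g|_b.$$
Put $f^{(0)}=0$, $\theta_{i+1}=\theta_i^{3/2}$ and $f^{(i+1)}=f^{(i)}+S_{\theta_i}g^{(i)}$, where $g^{(i)}$ is the solution chosen above at $f^{(i)}$. Since $\mathcal F(0)\to0$ as $\nu\to\infty$, we can choose $\theta_0\to\infty$ with $|\mathcal F(0)|_r\le\theta_0^{-10r}$.

We claim that, for large $\nu$ and all $i$,
$$|f^{(i)}|_{2r}\le\delta,\qquad |\mathcal F(f^{(i)})|_r\le\theta_i^{-10r}.\tag{6.5}$$
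Assume this up to $i$. Each step has $C^{2r}$ norm at most $C\theta_i^{-8r}$, and the sum of these bounds is less than $\delta$ for large $\theta_0$. This gives the first inequality at $i+1$.

By (6.3), step $i$ multiplies $1+|f|_{t+r}$ by at most $C_t\theta_i^r$. Since $\theta_0\cdots\theta_{i-1}\le\theta_i^2$, and $C_t^i$ is bounded by a constant times $\theta_i^r$, we obtain
$$|g^{(i)}|_t\le C_t\theta_i^{3r}\qquad\text{for every }t.\tag{6.6}$$
Taylor's formula, (6.4), and (6.6) with $t=21r$ now give
$$|\mathcal F(f^{(i+1)})|_r\le C|(1-S_{\theta_i})g^{(i)}|_{2r}+C|S_{\theta_i}g^{(i)}|_{2r}^2\le C\theta_i^{-16r}\le\theta_{i+1}^{-10r}.$$
This proves (6.5).

Interpolation between $|g^{(i)}|_0\le C\theta_i^{-10r}$ and (6.6) at order $2t$ gives $|g^{(i)}|_t\le C_t\theta_i^{-7r/2}$. Thus $f^{(i)}$ converges in $C^\infty$ to a solution of $\mathcal F(f)=0$, and this solution tends to zero in $C^\infty$ as $\nu\to\infty$. Both assertions of the Theorem follow, as does the bound on the contrast. ∎

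## 7. Some physical applications

**Plane optics.** For $d=2$ the space of rays has dimension two, so we may take $\Sigma=K$.

**Corollary 1.** *Every area- and orientation-preserving embedding into $\mathcal L$ of a neighbourhood of a compact convex set of plane rays agrees on that set with the transfer map of a medium of arbitrarily small contrast.*

Thus every Darboux chart with values in $\mathcal L$ on such a beam is the chart of a flat screen behind some medium, which is the exact converse of the conclusion of [1]. Clarke [9, §1.3] observes that his method does not apply to straight lines between two sections of the plane, and asks where an analogue of his theorem holds. Corollary 1 gives one for arbitrary maps. It leaves the distance between the sections free, and the metric is close to the flat one only in the uniform norm.

**Coupling of beams in space.** For $d=3$ the boundary of a beam is a three-parameter family of rays.

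**Corollary 2.** *Let $d=3$, let $K,G,G'$ be as in the Theorem, and let $\Omega\subset K$ be a compact domain with smooth boundary. There is a medium of arbitrarily small contrast with $T_n(G(\Omega))=G'(\Omega)$.*

*Proof.* Apply the Theorem on a slightly larger convex set, with $\Sigma=\partial\Omega$. The map $\Psi=G'^{-1}T_nG$ is $C^1$-close to the identity and fixes $\partial\Omega$. The maps $(1-\vartheta)\mathrm{id}+\vartheta\Psi$, $0\le\vartheta\le1$, are embeddings fixing $\partial\Omega$, and their images contain $\Omega$. No point crosses $\partial\Omega$ during this isotopy, so $\Psi(\Omega)=\Omega$. ∎

The last step is the edge-ray principle of nonimaging optics. Consider a beam that is symplectomorphic to a smooth convex body, where symplectomorphisms are understood to be defined on neighbourhoods. Taking $\Omega=K$, we see that it can be sent exactly onto another beam **if and only if the two beams are symplectomorphic**. Equality of étendue, that is, of symplectic volume, is insufficient by Gromov's theorem [19]. Corollary 2 shows that isotropy imposes no restriction beyond the symplectic ones.

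**Imaging of curves.** Let $\Gamma$ be a compact smooth embedded curve in the entrance screen of $\mathbb R^3$. Fix a magnification $\mu\ne0$ and an aperture $\alpha<\min(1,|\mu|)$. Take
$$G=\mathrm{id},\qquad G'(x,p)=(\mu x,p/\mu),\qquad \Sigma=\Gamma\times\{|p|\le\alpha\}.$$
The Theorem gives a medium that images every $x\in\Gamma$ stigmatically at $\mu x$, over the full aperture. At distance $h$ from $\Gamma$ the aberration is $O(h^q)$, for any prescribed $q$. It is also as small as desired on any given bounded field.

## 8. Outlook

The number $d$ enters through the change of variables (5.4), in which the $d$ parameters $(z,k)$ become cotangent coordinates on $\Sigma$. The method therefore stops at $d$-parameter families. We have not decided whether, for $d\ge3$, every canonical transformation can be realized exactly on an open set of rays. The construction also gives no bound on the length of the medium, and no information on rays outside the prescribed beam. Estimating the length needed for a given transformation would be the next step towards practical designs.
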